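\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{cor}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{An elementary proof of the local-global principle for power maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f : \Q \to \Q$ be a function which is not of the form $\alpha \mapsto \alpha^k$ on $\Q^\times$. N. Jones used Kummer theory and the effective Chebotarev theorem to show that $f$ reduces to a power map modulo $p$ for at most a proportion $O(\log\log\log\log x/\log\log\log x)$ of the primes $p \leq x$. We give a short elementary proof, by estimating one integer determinant. The proof also gives more: the number of such primes is $O_{f,\ve}(x^{1/2+\ve})$.
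\end{abstract}

\maketitle

\section{Introduction}

For a prime $p$, let $\Z_{(p)}$ be the ring of rational numbers with denominator prime to $p$. Congruences modulo $p$ are taken in this ring. To a function $f : \Q \longrightarrow \Q$ we attach the set
\[
S_f := \{ p \text{ prime} : \; \text{for some } k_p \in \Z, \;\; f(\alpha) \equiv \alpha^{k_p} \pmod p \; \text{ for all } \alpha \in \Z_{(p)}^\times \}.
\]
Thus, at each $p \in S_f$, the function $f$ induces an endomorphism $f_p$ of $\F_p^\times$. For example, $S_f$ contains every prime if $f(\alpha) = \alpha^3$, whereas $S_f = \{2\}$ if $f(\alpha) = |\alpha|$.

\begin{Definition}
We call $f$ a \textbf{local power map at $p$} if $p \in S_f$, and a \textbf{global power map} if there is $k \in \Z$ such that $f(\alpha) = \alpha^k$ for every $\alpha \in \Q^\times$.
\end{Definition}

(The definition in \cite{jones} is written with $\alpha \in \Q$. It has to be read as above, because $S_f$ does not depend on $f(0)$.) One expects that only global power maps can be local power maps at many primes.

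\begin{Conjecture}[{Jones \cite[Conjecture 1.7]{jones}}] \label{conj}
If $S_f$ is infinite, then $f$ is a global power map.
\end{Conjecture}

For a set $S$ of primes, put $S(x) := S \cap [1,x]$, and let $\pi(x)$ count all primes up to $x$. The main result of \cite{jones} is the following step towards the conjecture.

\begin{Theorem}[{Jones \cite[Theorem 1.9]{jones}}] \label{jonesthm}
If $f : \Q \longrightarrow \Q$ is not a global power map, then there are $b_f, c_f > 0$ such that
\[
|S_f(x)| \ll \frac{\log\log\log\log x}{\log\log\log x} \cdot \pi(x) + b_f \qquad (x \geq c_f),
\]
the implied constant being absolute. In particular, $S_f$ has density zero in the primes.
\end{Theorem}

The purpose of this paper is to give a simpler proof. At no extra cost, it yields a stronger bound.

\begin{Theorem} \label{mainthm}
If $f : \Q \longrightarrow \Q$ is not a global power map, then for every $\ve > 0$ one has
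\[
|S_f(x)| \ll_{f,\ve} x^{1/2+\ve} \qquad (x \geq 2).
\]
\end{Theorem}

To recover Theorem \ref{jonesthm}, take $\ve = 1/3$ and use Chebyshev's bound $\pi(x) \gg x/\log x$. Once $c_f$ is large enough, the inequality of Theorem \ref{jonesthm} holds with implied constant $1$ and any $b_f > 0$.

The proof of Theorem \ref{mainthm} uses no number fields and nothing about the distribution of primes. Apart from basic algebra and the Chinese remainder theorem, its only input is B\'ezout's bound for the intersection of two plane curves.

\section{Notation}

We write $\N = \{1,2,3,\dots\}$. The letters $p$ and $q$ stand for primes, and $\ord_q(\alpha)$ is the exponent of $q$ in $\alpha \in \Q^\times$. For $\mathbf{a} \in (\Q^\times)^r$ and $\mathbf{e} \in \Z^r$ we set $\mathbf{a}^{\mathbf{e}} := a_1^{e_1} \cdots a_r^{e_r}$. The numbers $a_1, \dots, a_r$ are \emph{independent} if $\mathbf{a}^{\mathbf{e}} = 1$ only for $\mathbf{e} = \mathbf{0}$. In that case, for $L \in \N$, the box
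\[
\mathcal{B}_{\mathbf{a}}(L) := \{ \mathbf{a}^{\mathbf{e}} : \; 0 \leq e_1, \dots, e_r < L \}
\]
has exactly $L^r$ elements. In Section \ref{proofsection}, the constants implied by $O(\cdot)$ and $\ll$ may depend on the function under discussion, on $r$, and on the fixed vectors $\mathbf{a}$ and $\mathbf{b}$, but never on $x \geq 2$ or on $p$.

\section{Related results}

Before reviewing earlier work, we record the observation that turns the problem into one about homomorphisms. It is also the starting point of \cite{jones} (Lemma 3.1 there).

\begin{lemma} \label{homlemma}
If $S_f$ is infinite, then $f$ restricts to an endomorphism of the group $\Q^\times$.
\end{lemma}

\begin{proof}
Any $\alpha, \beta \in \Q^\times$ are units at infinitely many $p \in S_f$. Modulo each of these primes we have $f(\alpha) \equiv \alpha^{k_p} \not\equiv 0$ and $f(\alpha\beta) - f(\alpha)f(\beta) \equiv 0$. Hence $f(\alpha) \neq 0$ and $f(\alpha\beta) = f(\alpha)f(\beta)$.
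\end{proof}

The subject goes back to M. V. Subbarao \cite{subbarao}, who showed that a nonzero multiplicative function $f : \N \longrightarrow \Z$ respecting congruences to every modulus has the form $n^k$. Call $f : \N \longrightarrow \Z$ \emph{quasi-multiplicative} if $f(qn) = f(q)f(n)$ whenever the prime $q$ does not divide $n$, and put
\[
T_f := \{ p \text{ prime} : \; f(n+p) \equiv f(n) \pmod p \; \text{ for all } n \in \N \}.
\]
J. Fabrykowski and Subbarao \cite{fabsub} reached the same conclusion for nonzero quasi-multiplicative $f$ when $T_f$ contains all primes, and conjectured that it suffices for $T_f$ to be infinite. As explained in \cite{jones}, the case where $T_f$ has density one follows from work of C. Khare and D. Prasad \cite{khareprasad}, which rests on the solution of the support problem \cite{corralesschoof}.

Jones weakened the hypothesis to positive upper density. His argument determines Galois groups, discriminant bounds and Frobenius classes for a family of Kummer extensions, and applies the effective Chebotarev theorem to these and to cyclotomic fields. A. P. Mangerel \cite{mangerel} later adapted this method to study gaps between values of multiplicative functions. We know of no earlier proof of Theorem \ref{jonesthm} along other lines.

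Theorem \ref{mainthm} sharpens \cite[Corollary 3.7]{jones} as follows. The deduction is essentially that of Jones, and the corollary is not used later.

\begin{cor}
Let $f : \N \longrightarrow \Z$ be quasi-multiplicative, not identically zero, and not of the form $n \mapsto n^k$. Then $|T_f(x)| \ll_{f,\ve} x^{1/2+\ve}$ for every $\ve > 0$.
\end{cor}

\begin{proof}
We may assume that $T_f$ is infinite. Given $m, n \in \N$ and $p \in T_f$ with $p \nmid m$, Dirichlet's theorem provides a prime $q \equiv m \pmod p$ not dividing $n$, so that
\[
f(mn) \equiv f(qn) = f(q)f(n) \equiv f(m)f(n) \pmod p.
\]
Hence $f$ is completely multiplicative, and $f(1) = 1$. At each $p \in T_f$ it therefore induces an endomorphism $t \mapsto t^{k_p}$ of $\F_p^\times$. In particular $f$ never vanishes, so it extends to two endomorphisms $f_\pm$ of $\Q^\times$, with $f_\pm(-1) = \pm 1$. Neither is a global power map, and each $p \in T_f$ lies in $S_{f_+}$ or $S_{f_-}$ according to the parity of $k_p$. Now apply Theorem \ref{mainthm}.
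\end{proof}

\section{Heuristics}

This section only motivates the proof. If $p \in S_f$, the points $(n, f(n))$ with $p \nmid n$ occupy just $p-1$ of the $p^2$ residue classes of the plane. Evaluate the $N = D^2$ monomials $X^iY^j$, $0 \leq i,j < D$, at $N$ such points, where $N$ is about $2x$. Modulo any $p \in S_f(x)$, at least half of the rows of the resulting matrix are repetitions, so $p$ divides the determinant at least $N/2$ times. If the $n$ come from a box $\mathcal{B}_{\mathbf{a}}(L)$, the determinant has size $e^{O(NDL)}$. Unless it vanishes, we get $|S_f(x)| \ll DL$. A box with $r$ generators has enough points when $L$ is about $x^{1/r}$, which suggests the bound $x^{1/2+1/r}$.

The determinant can be made nonzero provided that the points do not all lie on a curve of low degree. We will arrange this unless $f$ differs from a power map by a homomorphism with finitely generated image. In that case the primes can be counted directly.

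\section{Proof of main theorem} \label{proofsection}

We start by separating the two cases.

\begin{lemma} \label{dichotomy}
Every endomorphism $f$ of $\Q^\times$ has one of the following properties.
\begin{enumerate}
\item[(i)] For some $k \in \Z$, the endomorphism $g(\alpha) := f(\alpha)/\alpha^k$ has finitely generated image.
\item[(ii)] For every $r \in \N$, there are $a_1, \dots, a_r \in \N$ such that $a_1, f(a_1), \dots, a_r, f(a_r)$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (ii) fails, and take an independent list $a_1, f(a_1), \dots, a_s, f(a_s)$ of this kind with $s \geq 0$ maximal. Let $T$ be the finite set of primes occurring in these $2s$ numbers, and let $U$ be the group generated by $-1$ and $T$.

Let $n > 1$ be square-free with no prime factor in $T$. By maximality, $n^i f(n)^j \in U$ for some integers $(i,j) \neq (0,0)$. For a prime $q \mid n$ this gives $i + j \ord_q f(n) = 0$, so $j \neq 0$ and $k(n) := -i/j$ is an integer. As $\Q^\times/U$ is torsion-free, it follows that
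\[
f(n) \in n^{k(n)} U.
\]
For distinct primes $q, q' \notin T$, the identity $f(qq') = f(q)f(q')$ now forces $k(q) = k(qq') = k(q')$. Call this common value $k$. Then $g(q) \in U$ for all $q \notin T$, so the image of $g$ is a subgroup of the finitely generated abelian group $U \cdot g(U)$. Thus (i) holds.
\end{proof}

\subsection{Bounding $|S_f(x)|$ in each case}

The next two propositions treat cases (i) and (ii) respectively.

\begin{proposition} \label{firstprop}
Let $g$ be an endomorphism of $\Q^\times$ whose image is finitely generated and is not $\{1\}$. Then $|S_g(x)| \ll x^{1/2+1/r}$ for every $r \in \N$.
\end{proposition}

\begin{proposition} \label{secondprop}
Let $f$ be an endomorphism of $\Q^\times$, and let $\mathbf{a} \in \N^r$ be such that $a_1, f(a_1), \dots, a_r, f(a_r)$ are independent. Then $|S_f(x)| \ll x^{1/2+1/r}$.
\end{proposition}

These imply Theorem \ref{mainthm}. Indeed, we may assume that $S_f$ is infinite, so that Lemmas \ref{homlemma} and \ref{dichotomy} apply. Fix $r \geq 1/\ve$. In case (i) we have $S_f = S_g$, and $g$ is not identically $1$ because $f$ is not a global power map, so Proposition \ref{firstprop} gives the bound. In case (ii) it is given by Proposition \ref{secondprop}.

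\subsection{Proof of Proposition \ref{firstprop}}

For $p \in S_g$, let $d_p$ be the order of the cyclic group $g_p(\F_p^\times)$. We count the primes with small $d_p$ using the image of $g$, and those with large $d_p$ using its kernel.

\smallskip
\emph{Primes with $d_p \leq \sqrt{x}$.} Fix $\alpha$ with $g(\alpha) \neq 1$. For all but finitely many $p \in S_g$, the number $\alpha$ is a unit at $p$ and $g(\alpha) \not\equiv 1 \pmod p$, so $d_p > 1$.

Let $g(\Q^\times)$ be generated by $m$ elements. Suppose that distinct primes $p_1, \dots, p_t \in S_g$ share the value $d_{p_i} = d > 1$, and put $H := \bigcap_i \Z_{(p_i)}^\times$. By the Chinese remainder theorem $H$ reduces onto $\prod_i \F_{p_i}^\times$. Hence $g(H)$ reduces onto
\[
\prod_{i=1}^t g_{p_i}(\F_{p_i}^\times) \simeq (\Z/d\Z)^t.
\]
But $g(H)$, being a subgroup of $g(\Q^\times)$, can be generated by $m$ elements, so $t \leq m$. Each value $d > 1$ is thus taken at most $m$ times, and only $O(\sqrt{x})$ primes have $d_p \leq \sqrt{x}$.

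\smallskip
\emph{Primes $p \leq x$ with $d_p > \sqrt{x}$.} For these, $|\ker g_p| = (p-1)/d_p < \sqrt{x}$. Since $\Q^\times$ has infinite rank and $g(\Q^\times)$ has finite rank, we can fix independent $b_1, \dots, b_r \in \ker g$. Discard the finitely many $p$ at which some $b_i$ is not a unit, and put $L := \lceil x^{1/(2r)} \rceil$.

The $L^r \geq \sqrt{x}$ elements of $\mathcal{B}_{\mathbf{b}}(L)$ reduce into $\ker g_p$, so two of them are congruent modulo $p$. Therefore $p$ divides the numerator of $\mathbf{b}^{\mathbf{e}} - 1$ for some $\mathbf{e} \neq \mathbf{0}$ with all $|e_i| < L$. There are $O(L^r)$ such numerators. Each is a nonzero integer of absolute value $e^{O(L)}$, and so has $O(L)$ prime factors. This leaves $O(L^{r+1}) = O(x^{1/2+1/(2r)})$ possibilities for $p$, and the proposition follows. \qed

\subsection{Plane curves}

We use B\'ezout's theorem in the following weak form (see \cite[Section 5.3]{fulton}): two coprime nonzero polynomials in $\C[X,Y]$, each of total degree at most $d$, have at most $d^2$ common zeros in $\C^2$.

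\begin{lemma} \label{zerolemma}
Let $f$ and $\mathbf{a}$ be as in Proposition \ref{secondprop}, and let $d, L \in \N$ satisfy $L^r > d^2$. Then no nonzero $P \in \C[X,Y]$ of total degree at most $d$ vanishes at all the points $(n, f(n))$ with $n \in \mathcal{B}_{\mathbf{a}}(2L)$.
\end{lemma}

\begin{proof}
Suppose that $P$ does. The points have nonzero coordinates, so we may assume that neither $X$ nor $Y$ divides $P$. Every irreducible factor of $P$ then has at least two terms. For a polynomial $R$ and $n \in \mathcal{B}_{\mathbf{a}}(L)$, write
\[
R_n(X,Y) := R(nX, f(n)Y).
\]

Let $R$ be an irreducible factor of $P$, and suppose that $R_n$ and $R_{n'}$ are proportional. Write $n/n' = \mathbf{a}^{\mathbf{e}}$. Comparing the coefficients of two monomials of $R$, whose exponents differ by $(i,j) \neq (0,0)$ say, we find
\[
1 = (n/n')^i f(n/n')^j = \prod_{s=1}^r a_s^{i e_s} f(a_s)^{j e_s}.
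\]
By independence $\mathbf{e} = \mathbf{0}$, that is, $n = n'$.

Consequently, for each ordered pair $(R,R')$ of irreducible factors of $P$, at most one $n$ makes $R_n$ proportional to $R'$. Up to scalars there are at most $d^2 < L^r$ such pairs, and the irreducible factors of $P_n$ are the $R_n$. So $P_n$ is coprime to $P$ for some $n \in \mathcal{B}_{\mathbf{a}}(L)$. However, $P$ and $P_n$ both vanish at the $L^r > d^2$ points $(m, f(m))$ with $m \in \mathcal{B}_{\mathbf{a}}(L)$, because $m$ and $nm$ lie in $\mathcal{B}_{\mathbf{a}}(2L)$. This contradicts B\'ezout's theorem.
\end{proof}

\subsection{Proof of Proposition \ref{secondprop}}

Put
\[
D := \lceil \sqrt{2x} \, \rceil, \qquad N := D^2 \geq 2x, \qquad L := \lfloor (4N)^{1/r} \rfloor + 1,
\]
and let $c$ be the product of the denominators of $f(a_1), \dots, f(a_r)$. Consider the integer matrix
\[
\left( c^{2DL} \, n^i f(n)^j \right),
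\]
with rows indexed by $n \in \mathcal{B}_{\mathbf{a}}(2L)$ and columns by the $N$ pairs $(i,j)$ with $0 \leq i,j < D$. By Lemma \ref{zerolemma} with $d = 2D$, its columns are linearly independent. Hence some $N$ of its rows form a square matrix $M$ with $\det M \neq 0$. The entries are at most $e^{O(DL)}$ in absolute value, so
\begin{equation} \label{upper}
\log |\det M| \leq \log N! + O(NDL) \ll NDL.
\end{equation}

Now let $p \in S_f(x)$ with $p \nmid a_1 \cdots a_r$. Since $f(n) \equiv n^{k_p} \pmod p$, the row indexed by $n$ is determined modulo $p$ by the residue of $n$. The rows of $M$ therefore fall into fewer than $p \leq N/2$ congruence classes. Choose one row from each class and subtract it from the other rows of that class. The determinant is unchanged, and more than $N/2$ rows are now divisible by $p$. Thus
\begin{equation} \label{lower}
\ord_p(\det M) \geq N/2.
\end{equation}
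If there are $t$ such primes, then \eqref{lower} gives $|\det M| \geq 2^{tN/2}$, and \eqref{upper} yields
\[
t \ll DL \ll x^{1/2+1/r}.
\]
Only $O(1)$ primes divide $a_1 \cdots a_r$, so this proves Proposition \ref{secondprop}, and with it Theorems \ref{mainthm} and \ref{jonesthm}. \qed

\begin{remark}
The argument needs more than $p$ monomials in order to detect the prime $p$, and this forces $D \gg \sqrt{x}$. As it stands, it cannot go below the exponent $1/2$, and it does not settle Conjecture \ref{conj}.
\end{remark}

\section{Acknowledgments}

The techniques combined here come from several sources. Besides Lemma \ref{homlemma}, the comparison of $f(qq')$ with $f(q)f(q')$ in Lemma \ref{dichotomy} is adapted from Jones \cite[Corollary 4.2]{jones}. Playing \eqref{upper} against \eqref{lower} is the two-dimensional larger sieve of Helfgott and Venkatesh \cite{helfgottvenkatesh}, which builds on Gallagher \cite{gallagher} and on Bombieri and Pila \cite{bombieripila}; see also Walsh \cite{walsh} for polynomials of growing degree in this setting. Evaluating monomials on a multiplicative box follows the proof of the six exponentials theorem, in the determinant form due to Laurent \cite{laurent}. Lemma \ref{zerolemma} is a simple instance of the zero estimates of transcendence theory, and its proof uses their standard device of intersecting a curve with a translate (compare Masser \cite{masser}). The second half of the proof of Proposition \ref{firstprop} is the counting argument of Matthews \cite{matthews} and of Gupta and Murty \cite{guptamurty}.

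\end{document}
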